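\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\etal{{et~al.}}
\newcommand{\inte}{{\rm int}}
\newcommand{\conv}{{\rm conv}}

\begin{document}

\title{Diffuse Reflection Diameter in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\lceil n/2\rceil-1$ \emph{diffuse reflections} carry light between any two interior points of a polygon with $n$ walls and any number of holes. This bound, previously known only for simple polygons, is optimal for even $n$ and within one of optimal for odd $n$. We also show that $r$ reflections suffice in a polygon with $r$ reflex vertices, and that this is tight.
\end{abstract}

\section{Introduction}

A polygonal room with mirrored walls may contain a point that the light of a given source never reaches~\cite{T95}. Matte walls scatter light in all directions. They leave no point dark, and the question becomes how many reflections are needed.

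Let $P$ be a polygon, possibly with holes. A \emph{diffuse reflection path} is a polygonal path that turns only at non-vertex points of $\partial P$ and whose segments, apart from their endpoints, run through $\inte(P)$. We write $V_k(s)$ for the set of points joined to $s$ by such a path with at most $k$ turns. The \emph{diffuse reflection diameter} $D(P)$ is the least $k$ such that $\inte(P)\subseteq V_k(s)$ for all $s\in\inte(P)$.

Aanjaneya \etal~\cite{ABP08} conjectured that $D(P)\le\lceil n/2\rceil-1$ for every simple polygon with $n$ vertices. Khan \etal~\cite{KPA13} gave a bound of $(3n-10)/4$ for convex-quadrilateralizable polygons, in a model where light may graze an edge. Barequet \etal~\cite{BCF16} settled the conjecture: the maximum over simple polygons is $\lfloor n/2\rfloor-1$. Fox-Epstein \etal~\cite{FTW16} found the corresponding radius in general position.

For polygons with holes, a path with the fewest reflections is NP-hard to compute~\cite{KLPS17}, but it can be approximated within a factor of~3~\cite{GGM12}. We are not aware of any previous bound $D(P)\le cn$ with $c<1$ for such polygons. Barequet \etal\ left open the maximum diameter of polygons with holes, as well as the dependence of the diameter on the number of reflex vertices.

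\paragraph{Results}
We show that the inequality conjectured in~\cite{ABP08} needs no hypothesis on the topology of $P$. Throughout, $n$ includes the vertices of the holes, and general position is not assumed.

\begin{theorem}\label{thm:holes}
Every polygon $P$ with $n$ vertices and any number of holes satisfies $D(P)\le\lceil n/2\rceil-1$. If $s\in\inte(P)$ sees at least five vertices, then $\inte(P)\subseteq V_{\lfloor n/2\rfloor-1}(s)$.
\end{theorem}

Hence the largest diameter of any polygon with $n$ vertices is exactly $n/2-1$ for even $n$. For odd $n$ it is $(n-3)/2$ or $(n-1)/2$; we do not decide which. Our second result refines the theorem of~\cite{BCF16}.

\begin{theorem}\label{thm:reflex}
Every polygon $P$ with $r$ reflex vertices and any number of holes satisfies $D(P)\le r$. The largest diameter of a simple polygon with $n$ vertices, at most $r$ of them reflex, is $\min(r,\lfloor n/2\rfloor-1)$.
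\end{theorem}

From~\cite{BCF16} we take the plan of replacing $V_k(s)$ by simpler regions that advance by two units per reflection, and the use of windows through which light arrives from all directions. From~\cite{FTW16} we take lead edges and the distinction between left and right pockets. With holes, a dark region can have many windows, and windows can run into one another. We handle this by merging windows into convex paths and using convex hulls to locate the points that receive light from all directions.

\paragraph{Related Results for Link Paths}
If a path may turn anywhere, then $\lfloor n/2\rfloor$ segments suffice to join two interior points of a simple polygon~\cite{KMP10}. In polygons with holes, the link diameter can be computed in polynomial time~\cite{HP25}.

\section{Preliminary Definitions}

The boundary of $P$ consists of pairwise disjoint simple closed polygonal curves. Two points \emph{see} each other if the open segment between them lies in $\inte(P)$. The turning points of a diffuse reflection path can be moved slightly along their edges, so we may suppress all vertices with angle $\pi$. A point is \emph{in front of} an edge $e$ if it lies strictly on the side of the line of $e$ on which $P$ adjoins $e$, and \emph{behind} $e$ if it lies strictly on the other side.

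Fix $s\in\inte(P)$. A set is \emph{lit in round $k$} if all its points, other than vertices of $P$, belong to $V_k(s)$. An edge is \emph{lit at} an endpoint if an initial segment at that endpoint is lit. A \emph{chord} is a segment between two points of $\partial P$ that see each other. A \emph{chord along $e$} is a chord parallel to $e$ that passes sufficiently close in front of $e$. Each of its endpoints sees the whole relative interior of $e$.

\begin{proposition}\label{pp:edge}
An edge $e$ is lit in round $k+2$ if, in round $k$,
{\rm (1)} some non-vertex point of $e$ is lit, or
{\rm (2)} the other edge at a reflex endpoint $v$ of $e$ is lit at $v$.
\end{proposition}
\begin{proof}
Take a chord along $e$. In case (1), the lit point sees both of its endpoints. In case (2), a lit point close to $v$ sees the endpoint beyond $v$. So an endpoint is lit in round $k+1$.
\end{proof}

A point of $\inte(P)$ \emph{glows} in round $k$ if it has a neighborhood such that every chord that meets the neighborhood and has no vertex as an endpoint has an endpoint lit in round $k$. Every non-vertex point that sees a glowing point lies on such a chord, and so it is lit in round $k+1$.

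\begin{proposition}\label{pp:hull}
Let $B$ be a simple polygonal path that never turns right and is not a segment. Let $x_1,\ldots,x_m$ be the extreme points of $\conv(B)$ in their order along $B$. Then the part of $B$ from $x_i$ to $x_{i+1}$ is an edge of $\conv(B)$, with $\conv(B)$ on its left.
\end{proposition}
\begin{proof}
Call this part $\gamma$. It separates $\conv(B)$. If $B$ continues at $x_i$ or $x_{i+1}$, then it turns left there, so the rest of $B$ stays on the left of $\gamma$. The boundary arc of $\conv(B)$ on the right of $\gamma$ therefore has no further extreme point, and it is the edge $x_ix_{i+1}$. If $\gamma$ departed from this edge, it would turn right at a vertex farthest from it.
\end{proof}

\section{A Sequence of Shadows}

We maintain a closed set $U\subsetneq P$ that contains the unlit part of $\inte(P)$. It is a finite union of disjoint polygons, possibly with holes, called \emph{cells}. Its boundary consists of parts of $\partial P$ and of disjoint polygonal paths through $\inte(P)$, called \emph{gates}. The two endpoints of a gate lie on $\partial P$ and are called \emph{posts}. Each post is labeled \emph{hot} or \emph{cold}. The \emph{wall} of a post is the side of its cell that starts at the post and runs along $\partial P$. We call $U$ a \emph{shadow for round $k$} if it has the following properties.

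\begin{enumerate}\itemsep 0pt
\item[\bf (i)] The set $\inte(P)\setminus U$ is lit in round $k$, and $\partial P\setminus U$ is lit in round $k+1$.
\item[\bf (ii)] The cells have angles less than $\pi$ at all vertices of the gates, including the posts.
\item[\bf (iii)] The wall of a hot post starts with a segment lit in round $k$. A cold post is a reflex vertex of $P$, and its wall starts with a segment lit in round $k+1$.
\item[\bf (iv)] In round $k$, at least one edge is lit at each convex vertex outside $U$, and both edges are lit at each vertex that is a hot post.
\end{enumerate}

A vertex of $P$ is \emph{dark} if it lies in $U$ and is not a post. A wall is \emph{bare} if it joins two posts; otherwise it ends at a dark vertex. A wall is \emph{fast} if it is lit in round $k+1$, and \emph{slow} otherwise. A gate is \emph{cold} if both of its posts are cold, and \emph{hot} otherwise.

The \emph{stain} of $U$ is the set of non-vertex points of $\partial P\setminus U$ that are unlit in round $k$. If it is empty, $U$ is \emph{clean}. A \emph{spur} is a reflex vertex outside $U$ at which some edge is not lit in round $k$.

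\paragraph{Recursive construction}
A point $q$ of a cell $\Omega$ is a \emph{source} if everything that $q$ sees along rays that start in $\Omega$ is lit in round $k+1$. Lit points of walls and glowing points are sources.

Let $Z$ be the closed visibility polygon of $q$ within $\Omega$. If $q$ lies on a wall, we say that this wall is \emph{grazed}, and we count its ends as seen by $q$. A reflex vertex of $\Omega$ that $q$ sees within $\Omega$ is a \emph{pivot} if $q$ is not in front of both of its edges. Its \emph{near edge} faces or contains $q$, and the other edge is its \emph{lead edge}. Beyond a pivot, the ray from $q$ runs along a side of $Z$. Rotate this side about the pivot into $Z$ by a sufficiently small angle, so that it ends in the relative interior of a side of $\Omega$. The result is the \emph{cut} of the pivot. The pivot is \emph{left} or \emph{right} according to the side of the cut on which its lead edge lies, as seen from $q$.

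The \emph{sweep} from $q$ deletes $Z$ from $\Omega$, except for the closed thin triangles traced by the rotations. Each pivot becomes a cold post. If a cut ends on $\partial P$, its end becomes a hot post. Otherwise the cut is joined to a remaining part of the gate on which it ends.

A \emph{round} is a sequence of sweeps, each applied to the result of the previous one. It \emph{touches} a gate if it deletes part of it, and we require it to touch every hot gate of $U$. We can always \emph{finish} a round as follows: for each hot gate that is still untouched, sweep from a lit point of a wall next to one of its hot posts. At the end, all surviving posts of $U$ are labeled hot. We denote the result by $U'$. A dark vertex of $U$ is \emph{lost} if it does not lie in $U'$. The shadow for round~$0$ is obtained by sweeping the single cell $P$ from $s$; it is clean.

\begin{proposition}\label{pp:shadow}
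The set $U'$ is a shadow for round $k+1$, and each of its spurs is a lost vertex.
\end{proposition}
\begin{proof}
All deleted points are lit in round $k+1$, except on grazed walls, which are lit in round $k+2$ by Proposition~\ref{pp:edge}(1). This gives (i). Cuts create only convex angles, which gives (ii).

The wall of a new hot post starts with the short side of a thin triangle, which the source sees. Now let $p$ be a pivot of a sweep from $q$. A ray from $q$ that narrowly passes $p$ on the side of $Z$ first meets $\partial P$ at a point lit in round $k+1$. That point sees $p$ and is in front of its lead edge, so the lead edge is lit at $p$ in round $k+2$. This gives (iii).

By (i) and (iii) for $U$, both edges are lit in round $k+1$ at every vertex that was not dark. At a lost convex vertex, at most one edge is grazed by the sweep that deletes it. This gives (iv) and the last claim. The same arguments apply to round~$0$.
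\end{proof}

Let $\nu$, $\omega$, and $\sigma$ be the numbers of dark vertices, gates, and cold gates of $U$. Primed symbols refer to $U'$. Let $\varphi$ be the number of lost vertices and $\tau$ the number of touched cold gates of $U$.

\begin{lemma}\label{lem:count}
Every round satisfies $(\nu+\sigma)-(\nu'+\sigma')=\omega'+\varphi+\tau$.
\end{lemma}
\begin{proof}
There are $\sigma-\tau$ untouched gates, and they have no cold post in $U'$. Every other gate of $U'$ contains a new cut, so it has one or two cold posts. Thus $U'$ has $\omega'-(\sigma-\tau)+\sigma'$ cold posts. These and the $\varphi$ lost vertices are exactly the vertices that cease to be dark.
\end{proof}

\paragraph{Barriers}
Suppose that a cold post $w$ of $U$ arose as the pivot at the end of a grazed wall. A \emph{tail} is a segment of the grazed edge that ends at $w$ and is otherwise disjoint from $U$. A shadow is \emph{tame} if it has no spur and its stain is covered by disjoint tails. Clean shadows are tame.

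Let $G$ be a gate of a tame shadow, directed with its cell on the left. Let $\Gamma$ be the shortest path in the cell homotopic to $G$. By (ii), it is a simple path that turns only left, and only at dark vertices. The region between $G$ and $\Gamma$ is the \emph{apron} of $G$. The \emph{barrier} of $G$ is $\Gamma$ extended by the tails at its ends. We make one exception: if $G$ is a single cut with a tail, then its barrier is the segment formed by the tail and the unrotated cut, and its apron is the part of $U$ in the thin triangle.

A barrier never turns right. Indeed, the points in front of a tail that its post sees within the cell all lie in the thin triangle. None of them is a dark vertex, and the other post of $G$ is among them only in the exceptional case.

Consider a ray that starts in $\inte(P)$, outside $U$ or in an apron. If it meets no barrier, then it first meets $\partial P$ at a vertex or a lit point. Let $K$ be a compact convex set containing all barriers. On any line through a point outside $K$, one of the two rays from that point misses $K$. Hence:
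\begin{equation}\label{eq:glow}\tag{$\ast$}
\text{every point of $\inte(P)\setminus K$ that lies outside $U$ or in an apron glows.}
\end{equation}

A dark reflex vertex $y$ is \emph{exposed} if some glowing point in front of both of its edges sees, within the cell, both $y$ and part of a gate. The sweep from that point touches the gate and loses $y$, and $y$ does not become a spur.

\begin{proposition}\label{pp:exposed}
Let $B\supseteq\Gamma$ be a non-exceptional barrier, and let $K\supseteq B$ be a compact convex set satisfying \eqref{eq:glow}.
{\rm (1)} A dark vertex of $B$ that is extreme in $K$ is exposed.
{\rm (2)} If no dark vertex is extreme in $\conv(B)$, then $\Gamma$ is a segment and $B$ lies in the closed half-plane on its left.
\end{proposition}
\begin{proof}
(1) Both edges at the vertex point into the convex angle of $B$. So the nearby points in front of both edges lie in the apron and outside $K$. They glow, and a ray from one of them that misses $K$ reaches a gate.

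(2) We may assume that $B$ is not a segment. Then $\conv(B)$ has at least three extreme points, all of which are posts or ends of tails. Two consecutive ones enclose $\Gamma$, and Proposition~\ref{pp:hull} applies.
\end{proof}

\begin{proposition}\label{pp:one}
Let $U$ be tame, with one gate and no exposed vertex. After deleting a set that is lit in round $k+1$ and contains no dark vertex, either nothing remains, or the gate is a segment whose relative interior consists of sources.
\end{proposition}
\begin{proof}
In the exceptional case the barrier is a segment, and the relative interior of the gate glows by \eqref{eq:glow}. Otherwise, Proposition~\ref{pp:exposed} shows that $\Gamma$ is a segment with $K=\conv(B)$ on its left. All apron points off $\Gamma$ glow, so a dark vertex on $\Gamma$ would be exposed. Hence $\Gamma$ is a bare wall or a chord. In the first case the apron is the whole cell, and we delete it. In the second case we delete the apron and make $\Gamma$ the gate. The points just to the right of $\Gamma$ glow, so the points of its relative interior are sources.
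\end{proof}

\begin{proposition}\label{pp:two}
Let $U$ be tame, with two gates and no exposed vertex. Then every bare wall $g$ with a hot post is fast.
\end{proposition}
\begin{proof}
{\bf Case~1: $g$ joins the two gates.} The gates and $g$ form a path with convex angles. Define $\Gamma$, the apron, and the barrier $B$ for this path as for a gate. Then \eqref{eq:glow} and Proposition~\ref{pp:exposed} hold with $K=\conv(B\cup g)$. If an endpoint of $g$ is extreme in $K$, then a point just beyond it and slightly in front of $g$ glows. This point sees all of $g$, so $g$ is fast. Otherwise $K=\conv(B)$, and by Proposition~\ref{pp:exposed}, $\Gamma$ is a segment with $K$ on its left. But then the apron is a convex polygon on the right of $\Gamma$ with $g$ as another side, contradicting $g\subset K$.

{\bf Case~2: both posts of $g$ belong to one gate.} This gate and $g$ bound a convex polygon $Q$. The gate has at most one tail $T$, which starts at an endpoint of $g$ and runs behind $g$. Let $B$ be the barrier of the other gate.

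Suppose that $g$ is slow. Then both endpoints of every chord along its edge are unlit. After leaving $Q$ in either direction, such a chord must therefore meet $B$, arriving from the right. Take a chord that avoids the vertices of $B$, and let $p_1$ and $p_2$ be the two first meeting points. The segment $p_1p_2$ and the part of $B$ between its ends bound a simple polygon. This polygon lies on the left of $B$, since otherwise it would have only two convex angles. So its angles at $p_1$ and $p_2$ are reflex, and it encloses the rest of $B$. In particular, neither end of $B$ is extreme in $\conv(B)$. In the notation of Proposition~\ref{pp:hull}, it follows that $x_2,\ldots,x_{m-1}$ are dark vertices.

Letting the chord approach $g$ shows that $g\subset\conv(B)$. The convex sets $Q$ and $T$ meet $g$ and avoid $B$, so they can leave $\conv(B)$ only through the edge $x_mx_1$. A point $x_i$ farthest from the line $x_mx_1$ is thus extreme in $K=\conv(B\cup Q\cup T)$. It is exposed by Proposition~\ref{pp:exposed}(1), a contradiction.
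\end{proof}

\section{Counting Dark Vertices}

By Lemma~\ref{lem:count}, a round gains two units unless it ends with a single gate. To pay for those rounds, we attach a penalty to each nonempty shadow. We distinguish five types.

\begin{enumerate}\itemsep 0pt
\item[\bf (A)] $U$ is tame and has one gate.
\item[\bf (B)] $U$ is clean and has two gates. They are the cuts of a left pivot and of the right pivot that directly follows it, from left to right, in one sweep. In particular, they end on the same edge.
\item[\bf (C)] $U$ has one gate. Either it has no spur, or it has one spur and its stain is covered by tails and the two edges at the spur.
\item[\bf (D)] $U$ has two gates, and either $U$ is tame or both gates are cold.
\item[\bf (E)] $U$ has three gates, no hot post has a bare wall, and the slow walls of hot posts lie on at most two edges of $P$.
\end{enumerate}

Let $\kappa=0$ if $U$ has type (A) or (B). Otherwise, let $\kappa=1$ if it has type (C), (D), or (E), and let $\kappa=2$ in all remaining cases. The \emph{weight} of $U$ is $W=\nu+\sigma+\kappa$. Since spurs are lost vertices, a nonempty $U'$ satisfies
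\begin{equation}\label{eq:kappa}
\kappa'\le\min(2,\omega'+\varphi),\qquad\text{and}\qquad \kappa'\le\omega'-1\ \text{ if $U'$ is tame.}
\end{equation}
A round is \emph{successful} if $U'=\emptyset$ or $W'\le W-2$. By Lemma~\ref{lem:count}, it is enough that
\begin{equation}\label{eq:goal}\tag{$\star$}
\kappa'\le\omega'+\varphi+\kappa-2 .
\end{equation}
When $\kappa=2$, every round is successful by \eqref{eq:kappa}. In checking \eqref{eq:goal} below, we assume that $U'\ne\emptyset$.

\paragraph{Shadows with penalty 0}
Here \eqref{eq:goal} holds in each of the following cases: $U'$ is tame and $\varphi\ge1$; $\omega'+\varphi\ge4$; or $U'$ has type (B) or (E). We list the pivots of a sweep from left to right, writing L for a left pivot and R for a right one. If all vertices seen by the source are pivots, then it sees a single edge between two consecutive pivots.

\begin{proposition}\label{pp:three}
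Let the gates of a clean shadow be the three cuts of a sweep that grazes no wall and sees no other dark vertex. Suppose that no two hot posts share a wall, and that the pivots form the pattern {\rm LLL}, the pattern {\rm RRR}, or a pattern containing {\rm LR}. Then the shadow has type {\rm (E)}.
\end{proposition}
\begin{proof}
The source is in front of the wall of every hot post and in front of no lead edge. So no hot post has a bare wall. If the pattern contains LR, two hot posts lie on one edge. For LLL, the first cut ends on the near edge $e$ of the second pivot. Follow a chord along $e$ from the deleted region towards the right. As seen from the source it keeps moving right, while the shadow lies on the left of every cut. So it never enters the shadow, and it ends at a lit point. Hence the wall on $e$ is fast. The pattern RRR is symmetric.
\end{proof}

\begin{proposition}\label{pp:A}
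A shadow of type {\rm (A)} has a successful round.
\end{proposition}
\begin{proof}
If a vertex is exposed, one sweep gives a clean shadow with $\varphi\ge1$. Otherwise, by Proposition~\ref{pp:one}, we may assume that the gate is a segment $uv$ of sources. Let $u$ be on the left when we look into the cell. Let $e=ud$ and $f=vw$ be the two walls; the vertices $d$ and $w$ are dark. A sweep from the gate produces a clean shadow whose gates are single cuts. We may assume that no such sweep loses a vertex or has more than three pivots.

The lines of $e$ and $f$ meet at most once. By symmetry, we may therefore assume that the extension of $e$ beyond $d$ misses $f$. Sweep from a point $q$ of the gate close to $u$. The first pivot is $d$. It is a left pivot, and its cut does not end on $f$. As $f$ is the last edge seen, there is a second pivot. The pattern LR gives type (B).

Two hot posts can share a wall only if a right pivot precedes a left pivot and their cuts end on the same edge. In the pattern LRL, the second cut ends on the same edge as the first, and the third ends on $f$. So every pattern of length three gives type (E) by Proposition~\ref{pp:three}.

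There remains the pattern LL. The cut of the second pivot $p$ ends on $f$, so all points of the gate between $q$ and $v$ see $p$. Sweep instead from a point $q'$ close to $v$. Its last pivot is $w$, a right pivot. If $p$ were a right pivot for $q'$, some point between $q$ and $q'$ would be in front of both edges at $p$, and its sweep would lose $p$. So $p$ is a left pivot, and the pattern contains LR. We obtain type (B) or (E), unless the pattern is RLR and its first two cuts both end on $e$. In that case the first two pivots are in front of $e$, and so is the edge joining them, which is the near edge of $p$. But in the sweep from $q$, the cut of $d$ ends on this edge at a point behind $e$, a contradiction.
\end{proof}

\begin{proposition}\label{pp:B}
A shadow of type {\rm (B)} has a successful round.
\end{proposition}
\begin{proof}
Let the gates be $u_1b_1$ and $u_2b_2$, made by a sweep from $q$, where $b_1$ and $b_2$ lie on the edge $g$. Choose affine coordinates in which $g$ is horizontal, $q$ is below $g$, and the line $\ell$ through $q$ and the midpoint of $b_1b_2$ is vertical. Let $u_1b_1$ be the gate on the left of $\ell$. Let $e_i$ be the lead edge of $u_i$, and let $w_i$ be the endpoint of $g$ on the wall of $b_i$. Both $w_1$ and $w_2$ are dark.

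Sweep from lit points next to $b_1$ and $b_2$. Both sweeps act below the line of $g$. In the horizontal strip between $q$ and $g$, the first stays left of $\ell$ and the second stays right of $\ell$. Both old gates are deleted. If $w_i$ is reflex, its cut is therefore a gate $w_ic_i$ of $U'$. The wall of $c_i$ rises at least to the line of $g$. The only posts on or above this line are $w_1$ and $w_2$, so this wall is not bare.

The new stain lies on $g$, and there is no spur. If both $w_i$ are convex, then $\varphi\ge2$ and $\kappa'\le\omega'$, so \eqref{eq:goal} holds. Otherwise $U'$ is tame; if only one $w_i$ is reflex, we take all of $g$ as its tail. It remains to consider $\varphi=0$ and $\omega'\le3$. Then both $w_i$ are reflex.

{\bf Case~1: $\omega'=3$.} If the third gate is cold, $U'$ has type (E). Otherwise it is a single cut. Its hot post lies below the line of $g$, hence on no lead edge of $w_1$ or $w_2$, so its wall is not bare either. There are three pivots in all, so for some $i$ the only pivot of the $i$th sweep is $w_i$. Then $c_i\in e_i$. Since $U$ is clean, $e_i$ is lit in round $k+2$ by Proposition~\ref{pp:edge}(2). So the wall of $c_i$ is fast in $U'$, and $U'$ has type (E).

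{\bf Case~2: $\omega'=2$.} Each $e_i$ reaches the line of $g$ at a point $x_i$, and the triangle $u_ib_ix_i$ lies in $U$. We choose a different round. By symmetry, assume that $u_1$ is not higher than $u_2$. We claim that a point $q'\in u_1b_1$ close to $u_1$ is a source. The part of the triangle $u_1b_1x_1$ below the line of $g$ is seen from a lit point next to $b_1$. For a ray from $q'$ that reaches $x_1b_1$, the opposite ray descends past $u_1$ and misses the second gate. So it ends at a lit point, or at a vertex, which can be avoided by moving $q'$ slightly. This proves the claim.

Sweep from the point next to $b_2$ and then from $q'$. The latter sweep stays left of $\ell$ and sees both $w_1$ and the far end $d$ of $e_1$. The result is tame. We are done unless $d$ and $w_1$ are pivots and are the only dark vertices that $q'$ sees. Then they form the pattern LR, so their cuts end on one edge, at hot posts whose walls point away from each other.

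A bare wall of a hot post would now have to join a post on the left of $\ell$ to $c_2$ or $w_2$. The wall of $c_2$ lies on $e_2$, which is right of $\ell$. If the lead edge of $w_2$ reaches the left of $\ell$, then it rises to the left from $w_2$, and $q'$ is behind it. So no cut of $q'$ ends on it. Hence $U'$ has type (E).
\end{proof}

\paragraph{Shadows with penalty 1}
Here \eqref{eq:goal} holds in each of the following cases: $U'$ is tame; $\omega'+\varphi\ge3$; $\omega'=\sigma'=2$; or $\varphi=1$ and $U'$ has type (C).

\begin{proposition}\label{pp:CDE}
Let $\kappa=1$. Then $U$ has a successful round, unless it has one gate and a bare wall with a hot post.
\end{proposition}
\begin{proof}
If $U$ is tame and has an exposed vertex, begin with a sweep that loses this vertex, and finish the round. Either $\omega'+\varphi\ge3$, or $\omega'=\varphi=1$ and there is no spur. Both outcomes are successful.

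Otherwise, choose one hot post in each hot gate. By the definition of the types and Proposition~\ref{pp:two}, the slow walls of the chosen posts are not bare, and they lie on at most two edges. Name these edges $f_1$ and $f_2$ so that neither extension of $f_1$ meets $f_2$, unless the two are collinear. Sweep from the slow walls on $f_1$, then from those on $f_2$, and then from the fast walls, always skipping gates that are already touched. We may assume that $\omega'+\varphi\le2$, that $\sigma'\le1$, and that every lost vertex is a spur, since otherwise the round is successful. The round then has at most $\omega'+\sigma'+\varphi\le3$ pivots. Moreover, every dark vertex seen by a sweep is a pivot, as any other would be lost without being a spur.

We claim that no slow wall is grazed after an earlier cut has ended on it. Suppose otherwise. The wall lies on $f_2$, and the earlier sweep was from $f_1$. That sweep has a pivot at the end of its own wall, whose cut misses $f_2$. It also deletes an interval of the later wall that does not contain the post. Each end of this interval is a pivot or the end of a cut. So the earlier sweep has three pivots, and no other sweep has any. Let $ac$ be the cut whose end $c$ on the later wall is closest to the post. The later sweep sees $c$ and has no pivot, so it deletes the entire gate $ac$. Then $a$ is lost, and both edges are lit at $a$, one by each sweep. This contradiction proves the claim.

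Thus every grazed slow wall is grazed up to its end vertex $w$. Either $w$ is a surviving pivot of this sweep, and the stain of the wall lies in a tail, or $w$ is lost. If $\varphi=0$, then $U'$ is tame. If $\varphi=1$, then $\omega'=1$ and $U'$ has type (C).
\end{proof}

\begin{proposition}\label{pp:convex}
Suppose that $\kappa=1$ and that $U$ has one gate and a bare wall $g$ with a hot post. If $W\le4$, then $\inte(P)$ is lit in round $k+2$. Otherwise, two rounds empty the shadow or decrease its weight by at least~$4$.
\end{proposition}
\begin{proof}
The set $U$ is a convex polygon $Q$ with some holes of $P$ removed. In round $k+1$, all unlit boundary points lie on $g$ or on these holes. If $W\le4$, then $\nu\le3$, so there is at most one such hole, and it is a triangle. From any point of $\inte(P)$, the wall $g$ and the triangle each subtend less than $\pi$. So the point sees a lit boundary point.

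Otherwise $Q$ contains a hole. Sweep from $g$. This deletes both posts, so a part of the old gate hidden by a hole belongs to a cold gate of $U'$. That part lies outside the convex hull of $g$ and the holes in $Q$, so the points next to it glow in round $k+1$. Begin the second round with a sweep from such a point, and finish it. Let $U''$ be the result. The second round has $\tau\ge1$. If $\omega'\ge2$, then by Lemma~\ref{lem:count} and \eqref{eq:kappa} the two rounds decrease $\nu+\sigma$ by at least $2+(\kappa''+1)$. If $\omega'=1$, then the second round grazes nothing, so $U''$ is clean, and the decrease is at least $1+(\omega''+1)\ge3+\kappa''$. In both cases $W''\le W-4$.
\end{proof}

\paragraph{The last round}

\begin{proposition}\label{pp:end}
If $W\le2$, then $\inte(P)$ is lit in round $k+1$.
\end{proposition}
\begin{proof}
Suppose that $t\in\inte(P)$ is unlit in round $k+1$. Then $t\in U$, and $t$ sees no boundary point lit in round $k$. We first note that
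\begin{equation}\label{eq:reflex}
\text{$\sigma>0$, or some dark vertex is reflex.}
\end{equation}
Otherwise the cell of $t$ is convex and has a hot post, so $t$ sees a lit part of its wall.

This excludes $\kappa=2$. It also excludes type (B): in the proof of Proposition~\ref{pp:B}, both $w_i$ are dark, and if one of them is reflex, the wall of $c_i$ leads to a third dark vertex. Two cold gates give $W\ge3$. So does type (E), because each hot gate has a wall that ends at a dark vertex, and a vertex ends at most two walls. Hence $U$ has type (A) or (C), or it is tame with two gates.

Call a vertex \emph{open} if it is dark, a cold post, or a spur. There are at most $\omega+\sigma$ cold posts, so in each remaining case there are at most three open vertices. By (iv), every vertex that $t$ sees is open. The visibility polygon of $t$ in $P$ has at least three convex angles, each due to a different convex vertex or pivot that $t$ sees. So there are exactly three open vertices, $t$ sees them all, and each is convex or a pivot for $t$.

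Suppose that one of them is convex, and hence dark. If $\kappa=1$, this contradicts \eqref{eq:reflex}. So $U$ has type (A), and it has at most one dark reflex vertex. If such a vertex is exposed, a glowing point sees the whole cell, including $t$. Otherwise the round of Proposition~\ref{pp:A} gives a nonempty $U'$ whose gates are single cuts, with $\kappa'=\nu'=0$. This is impossible: a cell with a single cut as its only gate has a dark vertex, and so does a shadow of type (B).

Thus $t$ sees three pivots and three edges, which are distinct because an edge subtends less than $\pi$. The edges that are not lit in round $k$ are covered by at most two paths in $\partial P$ whose interior vertices are open. These come from the paths in $U\cap\partial P$ between posts, extended by their tails, and from the two edges at the spur if there is one. So two of the edges seen by $t$ lie on one path. Between them is an edge $yy'$ that is the lead edge, as seen from $t$, of both $y$ and $y'$. The near edges of $y$ and $y'$ start into the triangle $tyy'$ and cannot leave it. Together they subtend less than $\pi$ at $t$, and so does the third edge. This is a contradiction.
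\end{proof}

\begin{lemma}\label{lem:induction}
If a shadow for round $k$ has weight at most $2j$, where $j\ge1$, then $\inte(P)\subseteq V_{k+j}(s)$.
\end{lemma}
\begin{proof}
We use induction on $j$. The case $j=1$ is Proposition~\ref{pp:end}. Let $j\ge2$. If there is a successful round, we apply (i) or the induction hypothesis to $U'$. By \eqref{eq:kappa} and Propositions~\ref{pp:A}--\ref{pp:CDE}, such a round exists except in the situation of Proposition~\ref{pp:convex}. There we are done if $W\le4$. Otherwise $j\ge3$, and we apply (i) or the induction hypothesis to $U''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Sweep $P$ from $s$. We may assume that the resulting clean shadow is nonempty. If it has $\omega$ gates and $\varphi$ vertices were lost, then $s$ sees $\varphi+\omega\ge3$ vertices, and $W=n-\varphi-\omega+\kappa$.

We claim that $\kappa\le\varphi+\omega-2$. This follows from \eqref{eq:kappa} if $\varphi\ge1$ or $\omega\ge4$. Otherwise $s$ sees three pivots and a single interval on each of three distinct edges. Two hot posts on one edge then bound the deleted interval, so they do not share a wall. In cyclic order, the pivots are all alike or contain LR. By Proposition~\ref{pp:three}, $\kappa\le1$, which proves the claim.

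Hence $W\le n-2$, and Lemma~\ref{lem:induction} applies with $j=\lceil n/2\rceil-1$. If $s$ sees five vertices, or if a vertex of angle $\pi$ was suppressed, then $W\le n-3$, and we may take $j=\lfloor n/2\rfloor-1$.
\end{proof}

\section{Polygons with Few Reflex Vertices}

\begin{proof}[Proof of Theorem~\ref{thm:reflex}]
Let $\rho$ be the number of dark reflex vertices. Cold posts are reflex, so the proof of Lemma~\ref{lem:count} shows that every round decreases $\rho+\sigma$ by at least $\omega'$. A nonempty shadow for round $0$ has $\rho+\sigma\le r-1$. Hence a nonempty shadow for round $k$ has $0\le\rho+\sigma\le r-k-1$, and the shadow for round $r$ is empty. This proves $D(P)\le r$. For simple polygons we also have $D(P)\le\lfloor n/2\rfloor-1$ by~\cite[Theorem~1]{BCF16}.

For the lower bound we use a zig-zag, as in~\cite{BCF16}. Let $m=\min(r,\lfloor n/2\rfloor-1)$; we may assume $m\ge1$. The lower boundary joins the points $(i,\,i\bmod2)$ for $0\le i\le m+1$. The upper boundary joins the same points, with all but the first and last raised by $1/10$. This polygon has $2m+2$ vertices, of which $m$ are reflex. It meets each line $x=i+1/2$, $0\le i\le m$, at heights in $[0.5,0.6]$, and it has no point of such a height with integer abscissa. So no segment in it meets two of these lines, and every path between points near its two ends turns at least $m$ times. Truncating convex corners raises the number of vertices to $n$ and preserves this property.
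\end{proof}

Small triangular holes preserve the property as well. So for all $n\ge3h+3$, some polygon with $n$ vertices and exactly $h$ holes has diameter at least $\lfloor(n-3h)/2\rfloor-1$.

\section{Conclusion}

Allowing holes does not increase the worst-case diffuse reflection diameter when $n$ is even, and increases it by at most one when $n$ is odd. The following questions remain open.

\begin{itemize}\itemsep 0pt
\item Does $D(P)\le\lfloor n/2\rfloor-1$ hold for polygons with holes when $n$ is odd? In a counterexample, each point of a diametral pair would see only three or four vertices.
\item What is the maximum diameter for a prescribed number $h$ of holes? It lies between $\lfloor(n-3h)/2\rfloor-1$ and $\lceil n/2\rceil-1$.
\item Does the bound $\lfloor(n-2)/4\rfloor$ on the diffuse reflection radius~\cite{FTW16} extend to polygons with holes?
\end{itemize}

\end{document}
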